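\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ansatz}[theorem]{Ansatz}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\iM}{i_{\mathrm M}}
\newcommand{\HH}{\mathcal H}
\newcommand{\HCP}{\mathcal H_{\mathrm{CP}}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\dg}{^{\circ}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of Arnold diffusion in Medium Earth Orbit}
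\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alessi, Baldom\'a, Giralt and Guardia proved, under hypotheses checked numerically, that an arbitrarily
small inclination $\iM$ of the lunar orbit can drive a Galileo satellite along the $2g+h$ resonance up to
the eccentricity of atmospheric reentry. We give an elementary proof under weaker hypotheses. A short curve
is carried along the unstable direction of the circular orbits, and at each step it either waits or makes a
homoclinic excursion. To first order these two moves act as two rigid motions of a plane, and the main
hypothesis says that they do not commute. Their products therefore approximate every translation, which lets
us steer the energy. The proof uses no normally hyperbolic manifold theory, KAM theory or shadowing theorem,
and it gives the optimal drift time $O(1/\iM)$.
\end{abstract}

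\section{Introduction}

A navigation satellite flies too high for drag to remove it at the end of its mission. It can still reenter
the atmosphere if its eccentricity grows enough, and for the Galileo constellation the Moon can produce such
growth along the resonance $2g+h$. Numerical studies such as \cite{DLGE} trace this effect to the hyperbolic
circular orbits in the resonance and to Arnold diffusion \cite{Arnold}.

Alessi, Baldom\'a, Giralt and Guardia \cite{ABGG} turned this picture into a theorem, with the inclination
$\iM$ of the Moon to the ecliptic as small parameter. Following \cite{FGKR}, they continue an invariant
cylinder by Fenichel theory and expand its inner map and two scattering maps to second order. They then
normalize the symplectic form, average twice in each of two regions, and build a transition chain of KAM
curves. Poincar\'e recurrence and the shadowing theorem of \cite{GLS} finally yield an orbit.

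Our purpose is to prove their theorem without these steps. From dynamical systems we need only the stable
manifold theorem and the $\lambda$-lemma for a saddle of a planar map. The twist hypotheses of \cite{ABGG}
become unnecessary, and we obtain the time bound anticipated in \cite[Remark 4.5]{ABGG}.

Section~\ref{sec:main} recalls the model and states the theorem. Section~\ref{sec:coord} introduces the return
map and the hypotheses. Section~\ref{sec:frozen} studies its limit as $\iM\to0$ and contains the main argument.
Section~\ref{sec:full} passes to $\iM>0$.

\subsection{The diffusion mechanism}

Over a bounded number of returns the energy changes by $O(\iM)$. After dividing this change by $\iM$, we see in
the limit a skew product over one planar map with a transverse homoclinic orbit. We show that finitely many
itineraries of this skew product suffice to move the energy in a chosen direction from any lunar phase. Each
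of them turns a curve along the unstable direction into another such curve. This is an open property, so the
itineraries can be concatenated $O(1/\iM)$ times in the true system.

Several ingredients are known. The closest work is that of Capi\'nski and Gidea \cite{CG}, who propagate discs
satisfying cone conditions through finitely many sequences of windows and obtain drift in linear time. We take
that idea from them. In their work, as in the scattering map criterion used in \cite{CW}, suitable itineraries
are a hypothesis to be verified by computer. Drift by choosing a code in a horseshoe appears in
\cite{Moeckel,Piftankin,GT}, and a skew product over a horseshoe gives stochastic behaviour and fast drift in
the Kirkwood gaps in \cite{GKMR}. Lemma~\ref{lem:exc} is the Birkhoff--Smale construction. Replacing inverses
by recurrence is an idea used in \cite{GLS}, and iterating commutators to get small group elements is classical.
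What we add is that the non-degeneracy condition of \cite{FGKR,ABGG} already supplies all the itineraries,
through Lemma~\ref{lem:group}, with no further computation.

\section{The secular model and the main result}\label{sec:main}

We use the model and units of \cite[Section 2]{ABGG}. The semi-major axis, $29600$ km, is the unit of length and
$L=1$. The Delaunay actions are $G=\sqrt{1-e^2}$ and $H=G\cos i$, conjugate to the argument of perigee $g$ and
the node $h$. Write $\eps=\iM$, and let $\theta$ be the lunar node, which turns at a constant rate
$\dot\theta=n>0$. Without its Keplerian constant, the Hamiltonian is
\begin{equation}\label{eq:ham}
\HH=\frac{\rho_0}{4}\frac{G^2-3H^2}{G^5}
-\alpha^3\rho_1\sum_{m,p,l=0}^2 c_{m,l}D_{m,p}F_l(\eps)
\Big[U_2^{m,-l}\cos\psi_{m,p,l}+U_2^{m,l}\cos\psi_{m,p,-l}\Big].
\end{equation}
Here $\alpha=0.077$, $\psi_{m,p,l}=2(1-p)g+mh+l\theta+\mathrm{const}$, and
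\[
F_0=-\tfrac12+\tfrac34\sin^2\eps,\qquad F_1=-\tfrac32\sin\eps\cos\eps,\qquad F_2=\tfrac32\sin^2\eps .
\]
The $D_{m,p}$ are analytic in $(G,H)$ for $0<i<\pi$, and contain the factor $e^2$ when $p\neq1$. They and the
constants are tabulated in \cite{ABGG}; the two explicit formulas we need are in Appendix~\ref{app}. Put
\[
E_0=1.7\cdot10^{-8},\qquad E_1=1.3\cdot10^{-6}.
\]
The hypotheses of the theorem, which are among those of \cite{ABGG}, are stated in the next section.

\begin{theorem}\label{thm:main}
Assume Ans\"atze \ref{ans:1} and \ref{ans:2}, and let $\nu>0$. There is $C>0$ such that, for every small enough
$\iM>0$, the Hamiltonian \eqref{eq:ham} has a trajectory $z(t)$ and a time $0<T\le C/\iM$ with
\[
\HH(z(0))=E_0,\qquad \HH(z(T))=E_1,\qquad 0<e(0)<\nu,\qquad e(T)=0.78,
\]
and $i(t)\in[i_--\nu,\,i_++\nu]$ for $t\in[0,T]$, where $[i_-,i_+]$ is the interval of Ansatz \ref{ans:1}.
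\end{theorem}

The order of $T$ is optimal, because $\dot\HH=O(\iM)$.

\begin{remark}\label{rem:printed}
This is \cite[Theorem 2.3]{ABGG}, with a time bound added and with two clauses corrected, since they cannot hold
as printed. The first is $e(0)=0$. The set $\{e=0\}$ is invariant for every $\iM$, so $e(0)$ can only be
arbitrarily small. The second is $i(t)\in[56.06\dg,58.09\dg]$. Appendix~\ref{app} shows that these numbers refer
to the section $h=0$, and that a nearly circular orbit of energy $E_0$ leaves this interval within one turn
of $h$. In both cases our statement is what the argument of \cite{ABGG} provides: the orbit starts near a circular
one and inherits the inclination range assumed in the ansatz.
\end{remark}

\section{Coordinates and hypotheses}\label{sec:coord}

We use the Poincar\'e variables $x=\sqrt{2(1-G)}\,\ee^{\ii(g+h/2)}\in\CC\simeq\mathbb R^2$ and $\Gamma=H-G/2$,
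in which $\Gamma$ is conjugate to $h$. Since $G=1-|x|^2/2$ and $e^2\ee^{2\ii g}=\frac{1+G}{2}x^2\ee^{-\ii h}$,
the Hamiltonian is analytic and \emph{even} in $x$. In particular $\{x=0\}=\{e=0\}$ is invariant. Expanding the
$F_l$ gives
\[
\HH=\HCP(x,\Gamma,h)+\eps\Re\big(R(x,\Gamma,h)\,\ee^{\ii\theta}\big)+O(\eps^2),
\]
where the coplanar Hamiltonian $\HCP$ is autonomous.

\begin{ansatz}\label{ans:1}
For each $E\in[E_0,E_1]$, the level $\{\HCP=E\}$ contains the following.
\begin{enumerate}
\item A hyperbolic periodic orbit $\PP_E\subset\{x=0\}$, smooth in $E$, on which $h$ makes one turn. Its period
$\mathcal T_E$ satisfies $n\mathcal T_E\in[3.9\pi,4.15\pi]$.
\item A transverse homoclinic orbit $\QQ_E$ to $\PP_E$.
\end{enumerate}
On all these orbits $\dot h<0$ and $i\in[i_-,i_+]\subset(0\dg,90\dg)$. On $\QQ_{E_1}$ the eccentricity exceeds
$0.78$ at some time.
\end{ansatz}

This is part of \cite[Ansatz 5.1]{ABGG}. The condition $\dot h\ne0$ is needed there to write the Melnikov
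integrals, and the sign is that of the oblateness term. No continuity of $\QQ_E$ in $E$ is required.

Near these orbits $\partial_\Gamma\HH=\dot h\neq0$, so we may use $h$ as independent variable and the energy
$E=\HH$ as a coordinate in place of $\Gamma$. Let $P_\eps$ be the return map to $\{h=0\}$ obtained by increasing
$h$ by $2\pi$. \emph{It runs backward in physical time}, so we shall start from $z(T)$ and lower the energy.
From $\dot E=n\partial_\theta\HH$ we get
\begin{equation}\label{eq:P}
P_\eps(x,\theta,E)=\Big(\phi(x)+O(\eps),\ \ \theta+\tau(x)+O(\eps),\ \
E+\eps\Re\big(A(x)\ee^{\ii\theta}\big)+O(\eps^2)\Big),
\end{equation}
with remainders bounded in $C^1$ on compact sets. Here $\phi$ is the coplanar return map at energy $E$. If
$t_1<0$ is its return time, then
\begin{equation}\label{eq:A}
\tau(x)=nt_1,\qquad A(x)=\ii n\int_0^{t_1}R\,\ee^{\ii nt}\,dt ,
\end{equation}
the integral being taken along the coplanar orbit of $x$. We omit the dependence on $E$ from the notation. The
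origin is a saddle of $\phi$, and $\tau$ and $A$ are even. Put $\tau_0=\tau(0)=-n\mathcal T_E$ and $A_0=A(0)$.

Let $q_k=\phi^k(q_0)$, $k\in\ZZ$, be the points of $\QQ_E$ on the section. They tend to $0$ exponentially as
$k\to\pm\infty$, so we can define
\[
\vartheta_k=k\tau_0+\sum_{j<k}\big(\tau(q_j)-\tau_0\big),\qquad
\zeta=\sum_{j\in\ZZ}\big(\tau(q_j)-\tau_0\big),
\]
\[
B=\sum_{k<0}\Big(A(q_k)\ee^{\ii\vartheta_k}-A_0\ee^{\ii k\tau_0}\Big)
+\sum_{k\ge0}\Big(A(q_k)\ee^{\ii\vartheta_k}-A_0\ee^{\ii(k\tau_0+\zeta)}\Big).
\]

\begin{ansatz}\label{ans:2}
For each $E\in[E_0,E_1]$,
\[
f:=(\ee^{\ii\tau_0}-1)B-(\ee^{\ii\zeta}-1)A_0\neq0 .
\]
Moreover, if $\tau_0\in2\pi\ZZ$ then $\zeta\notin\pi\ZZ$.
\end{ansatz}

These are Ansatz 6.6 and the first half of Ansatz 5.6 of \cite{ABGG}. Indeed, $E=-nJ$ in the notation used
there. Cutting the integrals of that paper into intervals of length $2\pi$ identifies our
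$\tau_0,\zeta,A_0,B,f$ with its $n\mathcal T_0$, $n\zeta^*$, $-2nA_1^+$, $-2nB_1^{*,+}$, $-2nf^*_+$. We take for
$\QQ_E$ the primary homoclinic orbit where it is transverse, and the secondary one elsewhere. The condition on the
phase shift concerns the angle $n\zeta^*$, which is the quantity computed and used in \cite{ABGG}.

The condition $f\ne0$ says that the rigid motions $Z\mapsto\ee^{\ii\tau_0}Z+A_0$ and
$Z\mapsto\ee^{\ii\zeta}Z+B$ do not commute. Reversing time inverts both, so the ansatz does not depend on the
direction of time.

\section{The coplanar limit}\label{sec:frozen}

Fix $E_*\in[E_0,E_1]$ and write $E=E_c+\eps y$, where $E_c$ is a reference energy. By \eqref{eq:P}, as
$(\eps,E_c)\to(0,E_*)$ the map $P_\eps$ converges, in $C^1$ on compact sets of the variables $(x,\theta,y)$, to
\begin{equation}\label{eq:Phi}
\Phi(x,\theta,y)=\Big(\phi(x),\ \theta+\tau(x),\ y+\Re\big(A(x)\ee^{\ii\theta}\big)\Big),
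\end{equation}
where $\phi,\tau,A$ are now taken at $E_*$. This section concerns $\Phi$ only. Constants in $O(\delta)$ may depend
on $E_*$, but not on $\delta$, on the arcs, or on the integer $N$ below.

\subsection{Waits and excursions}

By the stable manifold theorem there are coordinates $x=(u,s)$ near $0$, smooth in the energy, in which the local
unstable and stable curves of $\phi$ are the $u$-axis and the $s$-axis. Let $Q_\delta=\{|u|,|s|\le\delta\}$. Choose
$\lambda>1$ and $\kappa>0$ so that, at all energies in $[E_0,E_1]$, the expanding eigenvalue has modulus greater
than $\lambda^3$ and $1+\kappa|A_0|<\lambda$. Write $c=(\theta,y)$ and $\|dc\|=|d\theta|+\kappa|dy|$.

The axes are invariant, and $D\tau(0)=DA(0)=0$ by evenness. Hence there are $C_0$ and an arbitrarily small $r>0$,
independent of $E_*$, with the following property. If $x\in Q_r$ and $|ds|\le|du|$, and bars denote images
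under $\Phi$, then
\begin{gather}
|\bar u|\ge\lambda|u|,\qquad |\bar s|\le|s|/\lambda,\label{eq:c0}\\
|d\bar u|\ge\lambda^2|du|,\qquad |d\bar s|\le|ds|+C_0|s||du|\le\lambda|du|,\qquad
\|d\bar c\|\le\lambda\max(\|dc\|,|du|).\label{eq:c1}
\end{gather}
From now on $0<\delta\le r$. By \eqref{eq:c0}, an orbit segment of any length contained in $Q_\delta$ satisfies
\begin{equation}\label{eq:sum}
\textstyle\sum_k|x_k|=O(\delta).
\end{equation}

\begin{definition}
A \emph{$\delta$-arc} is a $C^1$ graph $u\mapsto(u,s(u),c(u))$ over $|u|\le\delta$ with $|s|\le\delta$,
$|s'|\le1$ and $\|c'\|\le1$. Its \emph{centre} is the point with $u=0$.
\end{definition}

On a $\delta$-arc, $c$ varies by $O(\delta)$. By \eqref{eq:c0} and \eqref{eq:c1}, the image of a $\delta$-arc
contains a graph with
\begin{equation}\label{eq:room}
u\in[-\lambda\delta,\lambda\delta],\qquad |s|\le\delta/\lambda,\qquad |s'|\le1/\lambda,\qquad\|c'\|\le1/\lambda .
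\end{equation}
In particular it contains a $\delta$-arc, whose centre is the image of the old centre. We call this move a
\emph{wait}. Repeating \eqref{eq:room}, we can also turn a $\delta$-arc into a $\delta'$-arc for any
$\delta'\le r$, inside $Q_r$ and in a number of steps that depends only on $\delta$ and $\delta'$.

For the second move we use the $\lambda$-lemma \cite[Chapter 2]{PdM} in the following form. \emph{Take a $C^1$
curve that crosses the $s$-axis transversally inside $Q_\delta$. Iterate it by $\phi$, keeping each time only the
component in $Q_\delta$ through the image of the crossing point. The resulting curves are eventually graphs over
$|u|\le\delta$, and they tend to the $u$-axis in $C^1$.}

\begin{lemma}[Excursion]\label{lem:exc}
Given $\delta$, the following holds for all large $N$. Every $\delta$-arc has a subarc that $\Phi^{2N}$ maps onto
a $\delta$-arc, the last step being a wait. The orbits of this subarc satisfy
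\begin{equation}\label{eq:follow}
\sum_{|k|\le N}|x_{N+k}-q_k|+\sum_{|k|\ge N}|q_k|=O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Take $K$ such that $q_k$ is interior to $Q_\delta$ for $|k|\ge K$. Then $q_{-K}$ lies on the $u$-axis and $q_K$ on
the $s$-axis. Let $\ell$ be a segment of the $u$-axis around $q_{-K}$, so short that $\phi^k(\ell)$ is at distance
less than $\delta/(2K+1)$ from $q_{k-K}$ for $0\le k\le2K$, and that $\ell$ and $\phi^{2K}(\ell)$ are interior
to $Q_\delta$. The curve $\phi^{2K}(\ell)$ is transverse to the $s$-axis at $q_K$. By the $\lambda$-lemma, some
$\phi^{2K+j}$ maps a subsegment of $\ell$ onto a graph over $|u|\le3\delta/4$ with $|s|<\delta/2$ and $|s'|<1$, the
last $j+1$ iterates being interior to $Q_\delta$. Every planar curve sufficiently $C^1$-close to the $u$-axis has the
same properties, with $3\delta/4$ replaced by $\delta/2$.

Now let a $\delta$-arc wait $k$ times. By \eqref{eq:c0} and \eqref{eq:c1}, the resulting arc has
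$|s|\le\lambda^{-k}\delta$ and $|s'|\le p_k$, where $p_0=1$ and $p_{k+1}=\lambda^{-2}(p_k+C_0\lambda^{-k}\delta)$.
Since $p_k\to0$, the previous paragraph applies to its planar projection for all large $k$, uniformly in the arc.
After $2K+j$ more iterates we get a graph that would be a $(\delta/2)$-arc, except that $\|c'\|$ is only bounded by
a constant independent of the arc. By \eqref{eq:c1}, each further iterate in $Q_\delta$ replaces $\|c'\|$ by at most
$\max(\|c'\|,1)/\lambda$, while the width grows by the factor $\lambda$. So boundedly many iterates give a
$\delta$-arc.

We may add waits at both ends, and thus arrange that the total length is $2N$ and the passage near $q_0$ occurs at
time $N$. In \eqref{eq:follow}, the terms with $|k|\le K$ add up to at most $\delta$, and the others are covered by
\eqref{eq:sum}.
\end{proof}

\subsection{The effect of the two moves}

We always choose $N$ with $|\ee^{\ii N\tau_0}-1|\le\delta$, which holds for arbitrarily large $N$. By
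\eqref{eq:Phi} and \eqref{eq:follow}, the phases along an excursion satisfy, modulo $2\pi$,
\begin{equation}\label{eq:phase}
\theta_{N+k}=\theta_0+\vartheta_k+O(\delta)\quad(|k|\le N),\qquad \theta_{2N}=\theta_0+\zeta+O(\delta).
\end{equation}

By Ansatz \ref{ans:1}, $|\tau_0+4\pi|\le0.15\pi$. So either $\tau_0=-4\pi$, and we call $E_*$ \emph{resonant}, or
\begin{equation}\label{eq:nonres}
0<|\ee^{\ii\tau_0}-1|<1\qquad\text{and}\qquad \ee^{\ii\tau_0}\notin\mathbb R .
\end{equation}
Put $w=0$ in the first case and $w=A_0/(1-\ee^{\ii\tau_0})$ in the second, and let
$\tilde y=y+\Re(w\ee^{\ii\theta})$. For $\beta\in\mathbb R/2\pi\ZZ$ and $v\in\CC$, denote by $[\beta,v]$ the map
\[
(\theta,\tilde y)\mapsto\big(\theta+\beta,\ \tilde y+\Re(v\ee^{\ii\theta})\big).
\]
The map $[\beta,v]$ followed by $[\beta',v']$ is $[\beta+\beta',v+\ee^{\ii\beta}v']$. So these maps form a copy of
the group of rigid motions of the plane, in which the $[0,v]$ are the translations.

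\begin{lemma}\label{lem:effect}
Let $E_*$ be nonresonant and $b=f/(\ee^{\ii\tau_0}-1)$. Up to an error $O(\delta)$, a wait acts on the coordinates
$(\theta,\tilde y)$ of the centre as $F=[\tau_0,0]$, and an excursion acts as $S=[\zeta,b]$.
\end{lemma}

\begin{proof}
One iterate of $\Phi$ adds $\Re(\tilde A(x)\ee^{\ii\theta})$ to $\tilde y$, where
$\tilde A(x)=A(x)+w(\ee^{\ii\tau(x)}-1)$. Since $\tilde A(0)=0$, the claim on waits follows, and
$\sum_k|\tilde A(q_k)|<\infty$. By \eqref{eq:follow} and \eqref{eq:phase}, an excursion adds to $\tilde y$ the amount
\[
\Re\Big(\ee^{\ii\theta_0}\sum_{k\in\ZZ}\tilde A(q_k)\ee^{\ii\vartheta_k}\Big)+O(\delta).
\]
To evaluate the series, use the identities
\[
\tilde A(q_k)\ee^{\ii\vartheta_k}=A(q_k)\ee^{\ii\vartheta_k}+w(\ee^{\ii\vartheta_{k+1}}-\ee^{\ii\vartheta_k}),
\qquad A_0\ee^{\ii k\tau_0}=w(\ee^{\ii k\tau_0}-\ee^{\ii(k+1)\tau_0}).
\]
Its difference with the series defining $B$ then telescopes to $w(\ee^{\ii\zeta}-1)$, and
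$B+w(\ee^{\ii\zeta}-1)=b$.
\end{proof}

\subsection{Steering the energy}

A \emph{word} is a nonempty finite composition of the maps $F$ and $S$, without inverses.

\begin{lemma}\label{lem:group}
If $E_*$ is nonresonant, every translation is a limit of words.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the closure of the set of words. It is closed under composition. If $\beta\ne0$, the powers
\[
[\beta,v]^k=\Big[k\beta,\ v\,\frac{\ee^{\ii k\beta}-1}{\ee^{\ii\beta}-1}\Big]
\]
come arbitrarily close to the identity for arbitrarily large $k$. So if such an element lies in $\mathcal G$, its
inverse does too. This applies to $F$, and to at least one of $S$ and $FS$. Hence $\mathcal G$ is a group.

Applying $F$, $[\beta,v]$, $F^{-1}$, $[\beta,v]^{-1}$ in this order gives $[0,(\ee^{\ii\tau_0}-1)v]$. Starting
from $S$ and repeating, we find $[0,v_k]\in\mathcal G$ for all $k\ge1$, where $v_k=(\ee^{\ii\tau_0}-1)^kb$. By
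Ansatz \ref{ans:2}, $b\neq0$. By \eqref{eq:nonres}, $v_k\to0$, and $v_k,v_{k+1}$ are linearly independent over
$\mathbb R$. The closed subgroup $\{v:[0,v]\in\mathcal G\}$ of $\CC$ thus contains arbitrarily fine lattices, so it
equals $\CC$.
\end{proof}

At a resonance we use a simpler fact. If $\beta\notin\pi\ZZ$, there is $j_0$ such that
\begin{equation}\label{eq:rot}
\min_{0\le j\le j_0}\Re(v\ee^{\ii j\beta})\le-|v|/3\qquad\text{for all }v\in\CC .
\end{equation}
Indeed, the multiples $j\beta$, $j\ge0$, are dense in a closed subgroup of the circle with at least three elements.
Such a subgroup meets every closed arc of length $2\pi/3$, and compactness gives $j_0$.

\begin{proposition}\label{prop:down}
Let $\sigma>0$. For every small enough $\delta$ there is $m$ with the following property. Any $\delta$-arc is taken
to a $\delta$-arc by waits and excursions of total length at most $m$, in such a way that the value of $\tilde y$ at
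the centre drops by at least $0.6\sigma$. If $E_*$ is nonresonant, it drops by at most $1.1\sigma$.
\end{proposition}

\begin{proof}
Let $E_*$ be nonresonant. For each $\theta$, one of the four translations $[0,\pm\sigma]$, $[0,\pm\ii\sigma]$ lowers
$\tilde y$ by an amount in $[\sigma/\sqrt2,\sigma]$. By Lemma~\ref{lem:group}, fix four words whose effect on
$\tilde y$ differs from that of these translations by less than $\sigma/20$. Given an arc, perform the moves spelled
by the word that suits the phase of its centre. The words do not depend on $\delta$, and $F$ and $S$ are Lipschitz.
So the errors of Lemma~\ref{lem:effect} add up to $O(\delta)$, which is less than $\sigma/20$ for small $\delta$.

Let $E_*$ be resonant. Ansatz \ref{ans:2} gives $A_0\ne0$ and $\zeta\notin\pi\ZZ$. By \eqref{eq:phase} and
\eqref{eq:rot}, after at most $j_0$ excursions the phase of the centre satisfies
$\Re(A_0\ee^{\ii\theta})\le-|A_0|/3+O(\delta)$. Meanwhile $y$ has changed by an amount bounded independently of the
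arc. Now wait. By \eqref{eq:sum}, the phase of the centre moves by $O(\delta)$ in total, however long we wait. For
small $\delta$, each wait therefore lowers $y$ by at least $|A_0|/4$, and boundedly many waits suffice.
\end{proof}

\section{The system with \texorpdfstring{$\iM>0$}{iM>0}}\label{sec:full}

\subsection{Persistence of the moves}

For $\eps>0$, a curve in the section is called a $\delta$-arc if it is one in the variables $(u,s,\theta,y)$, where
$y=(E-E_c)/\eps$. This does not depend on $E_c$. The \emph{energy} of the arc is that of its centre.

Any sequence of moves of bounded length that ends with a wait can be performed with $P_\eps$ instead of $\Phi$,
provided that $\eps$ is small and the energy of the initial arc is close to $E_*$. To see this, take that energy
as $E_c$, and let $k$ be the length. On the relevant subarc, $P_\eps^k$ is $C^1$-close to $\Phi^k$, uniformly over
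all arcs. The image under $\Phi^k$ is a graph satisfying \eqref{eq:room}. Its $u$-coordinate has derivative bounded
away from zero with respect to the initial parameter, because $D\Phi^{-k}$ is bounded. As \eqref{eq:room} leaves room
in each condition defining an arc, the image under $P_\eps^k$ also contains an arc, with nearly the same centre in the
variables $(x,\theta,y)$. Proposition~\ref{prop:down} thus gives the following.

\begin{corollary}\label{cor:down}
Given $E_*$, $\sigma>0$ and a small enough $\delta$, there are $m$ and an open interval $U\ni E_*$ such that the
following holds for all small $\eps$. If $\gamma$ is a $\delta$-arc with energy in $U$, then $P_\eps^k(\gamma)$
contains a $\delta$-arc for some $k\le m$, and the value of
\[
\tilde E=E+\eps\Re(w\ee^{\ii\theta})
\]
at the centre drops by at least $\sigma\eps/2$. If $E_*$ is nonresonant, it drops by at most $2\sigma\eps$.
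\end{corollary}

By \eqref{eq:follow}, the trajectories involved stay as close as we like to $\PP_{E_*}\cup\QQ_{E_*}$ when $\delta$,
$U$ and $\eps$ are small.

\subsection{The first arc}

Let $Y=\{E=E_1,\ e=0.78\}$. Any arc of energy $E_1$ could start the drift. The next lemma serves only to make the
conditions on $z(T)$ exact.

\begin{lemma}\label{lem:first}
Given $\delta$, for all small $\eps$ there is a $\delta$-arc of energy $E_1+O(\eps)$ whose points reach $Y$ after a
bounded positive physical time. On the way they stay as close as we like to $\PP_{E_1}\cup\QQ_{E_1}$, if $\delta$ and
$\eps$ are small.
\end{lemma}

\begin{proof}
In the variables $(x,h)$ of the level $E_1$, the set $Y$ is a surface $|x|=\mathrm{const}$, independent of $\eps$.
Along $\QQ_{E_1}$ the analytic function $e^2$ tends to $0$ and also exceeds $0.78^2$. So this orbit passes from one
side of $Y$ to the other at some point. Let $Y'$ be a small compact neighbourhood of that point in $Y$, and let
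$\pi$ project $Y'$ to the section along the coplanar flow, with $h$ increasing. Nearby orbits also change sides, so
$\pi(Y')$ contains a neighbourhood $V$ of some $q_k$.

The points of $Y'$ where the flow is tangent to $Y$ are the zeros of an analytic function of two variables. This
function is not identically zero, since $\QQ_{E_1}$ does not lie in $Y$. The zeros thus form a set of finite length,
and so does their image under $\pi$. On the other hand, the $\lambda$-lemma for $\phi^{-1}$ gives infinitely many
disjoint pieces of the stable curve in $V$ that converge to the piece through $q_k$. Their total length is infinite,
and their forward orbits follow $(q_j)$ into $Q_\delta$ and then along one more loop. Hence $\pi$ is a local
diffeomorphism at some point that it maps to one of these pieces.

Through this point choose a short curve in $Y'$ whose projection is transverse to the stable curve. Give it the phase
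$\theta=0$ and carry it to the section by the true flow. With $E_c=E_1$, the result converges in $C^1$, in the
variables $(x,\theta,y)$, as $\eps\to0$. Some $\Phi$-iterate of the limit curve crosses $\{u=0\}$ transversally
in $Q_\delta$. By the $\lambda$-lemma and \eqref{eq:c1}, as in Lemma~\ref{lem:exc}, a later iterate contains a
$\delta$-arc. After one more wait, this persists for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{The drift.}
Apply Corollary~\ref{cor:down} at every $E_*\in[E_0,E_1]$. Take $\sigma=1$, except at $E_*=E_0$, where $\sigma$ and
$\delta$ are specified below. Take $r$, the widths $\delta$ and the intervals $U$ so small that $i$ stays within $\nu$
of $[i_-,i_+]$ during all moves, and that $e<\nu$ during waits. By compactness there are energies
$E_1=E^{(0)}>\dots>E^{(J)}=E_0$ such that each $[E^{(j)},E^{(j-1)}]$ lies in one of the intervals $U$, the last one
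in the interval of $E_0$. Only finitely many sets of constants are now involved, and we take $\eps$ small enough for
all of them.

Start with the arc of Lemma~\ref{lem:first}. At stage $j$, apply Corollary~\ref{cor:down} until
$\tilde E\le E^{(j)}$ at the centre for the first time. This takes $O(1/\eps)$ applications. Since $\tilde E$ decreases
and $E=\tilde E+O(\eps)$, the energy stays within $O(\eps)$ of $[E^{(j)},E^{(j-1)}]$, and hence in $U$. Then change the
width of the arc to that of the next stage, which takes boundedly many iterates and changes $E$ by $O(\eps)$.

Each arc lies in an iterate of the preceding one. So the centre of the last arc has energy $E_0+O(\eps)$, and its
trajectory reaches $Y$ after a physical time $O(1/\eps)$. We take that point of $Y$ as $z(T)$.

\paragraph{The initial point.}
It remains to find a moment on this trajectory at which $E=E_0$ exactly and $e<\nu$. Put $E_c=E_*=E_0$, and suppose
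first that $E_0$ is nonresonant.

Let $a(h)$ be the integral \eqref{eq:A} along $\PP_{E_0}$, stopped when the node equals $h$. It is not constant,
because $R\ne0$ at $h=0$ by \eqref{eq:R}. Fix $h_0\in[0,2\pi]$ with $\varrho:=a(h_0)-w\neq0$. On the circular orbit,
in the limit $\eps\to0$, each turn preserves $\tilde y$ and adds $\tau_0$ to $\theta$. If we start from
$(\theta,\tilde y)$, the rescaled energy at $h=h_0+2\pi j$ is therefore
\begin{equation}\label{eq:osc}
y=\tilde y+\Re\big(\varrho\,\ee^{\ii(\theta+j\tau_0)}\big).
\end{equation}
By \eqref{eq:rot}, for bounded $j$ the last term takes both a value $\le-|\varrho|/3$ and a value $\ge|\varrho|/3$.
Choose $\sigma=|\varrho|/12$ at $E_0$. The centre of the last arc then has $|\tilde y|\le2\sigma=|\varrho|/6$. It lies
on the $s$-axis in $Q_\delta$, so for bounded $j$ its true trajectory stays near the circular orbit and obeys
\eqref{eq:osc} up to $O(\delta)+o(1)$. For small $\delta$ and $\eps$, $y$ thus takes both signs on this piece of
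trajectory. We let $z(0)$ be a point of it where $y=0$.

If $E_0$ is resonant (numerically it is not), take $\sigma=1$ and stop the last stage at a height $y$ that is
bounded, but too large to be lost in $j_0$ excursions. Perform the excursions from the proof of
Proposition~\ref{prop:down}, and then wait until $y<0$. The value $y=0$ is attained during these waits, and we take
$z(0)$ there.

In both cases $\HH(z(0))=E_0$ and $e(0)<\nu$. Finally, $e(0)>0$ because $\{e=0\}$ is invariant and
$e(T)=0.78$. \qed

\section{Conclusions}

The drift rests on a transverse homoclinic orbit at each energy and on the non-commutation of two rigid motions,
with one extra condition on the phase shift at the resonance. The monotonicity of the period and the condition on the
derivative of the phase shift, both assumed in \cite{ABGG}, play no role. As in that paper, the ans\"atze are supported
by numerical computation and are not proved, and the result does not reach the physical value $\iM=5.15\dg$.

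\appendix
\section{The Hamiltonian on circular orbits}\label{app}

At $e=0$ only the terms with $p=1$ remain in \eqref{eq:ham}, and
\[
D_{0,1}=\tfrac14(1-3\cos^2i),\qquad D_{1,1}=-\tfrac32\sin i\cos i,\qquad D_{2,1}=\tfrac32\sin^2i .
\]
The constants of \cite{ABGG} are $\rho_0\approx5.01\cdot10^{-5}$, $\alpha^3\rho_1\approx5.64\cdot10^{-6}$ and
$c_{m,0}=c_{m,1}=\frac12,\frac13,-\frac1{12}$ for $m=0,1,2$. At $e=0$, $h=0$, the coefficient of $\eps\cos\theta$ is
\begin{equation}\label{eq:R}
\Re R=\tfrac32\alpha^3\rho_1\sum_{m=0}^2c_{m,1}\big(U_2^{m,1}-U_2^{m,-1}\big)D_{m,1}
\approx-\tfrac32\alpha^3\rho_1\sin i\,(0.342\cos i+0.091\sin i),
\end{equation}
which does not vanish for $0\dg<i<90\dg$.

The rest of this appendix concerns only Remark~\ref{rem:printed}. At $e=0$,
\[
10^{6}\,\HCP\approx13.074\,(1-3\cos^2i)-1.544\sin i\cos i\cos h-0.167\sin^2i\cos2h .
\]
At $h=0$, the energies $E_0$ and $E_1$ correspond to $i\approx56.06\dg$ and $i\approx58.09\dg$, the values printed in
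\cite[Theorem 2.3]{ABGG}. At $h=\pi$, however, every $i\in[55\dg,60\dg]$ gives $\HCP>5\cdot10^{-7}>E_0$. So for small
$\iM$, a nearly circular orbit of energy $E_0$ has inclination outside $[55\dg,60\dg]$ when it passes through $h=\pi$.
The interval $[55.70\dg,58.18\dg]$ of \cite[Ansatz 5.1]{ABGG} likewise describes the section $h=0$ only. This is why
Theorem~\ref{thm:main} is stated for any interval $[i_-,i_+]$ that contains the inclinations of the coplanar orbits.

{\small
\begin{thebibliography}{99}

\bibitem{ABGG} E.~M. Alessi, I.~Baldom\'a, M.~Giralt and M.~Guardia.
On the Arnold diffusion mechanism in Medium Earth Orbit.
\emph{J. Nonlinear Sci.}, published online 2024. Numbering as in arXiv:2403.01283.

\bibitem{Arnold} V.~I. Arnold. Instability of dynamical systems with several degrees of freedom.
\emph{Soviet Math. Dokl.} 5, 1964.

\bibitem{CG} M.~J. Capi\'nski and M.~Gidea. Arnold diffusion, quantitative estimates, and stochastic behavior in the
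three-body problem. \emph{Comm. Pure Appl. Math.} 76, 2023. arXiv:1812.03665.

\bibitem{CW} M.~J. Capi\'nski and N.~Wodka. Computer assisted proof of drift orbits along normally hyperbolic
manifolds II: application to the restricted three body problem. arXiv:2105.07204, 2021.

\bibitem{DLGE} J.~Daquin, E.~Legnaro, I.~Gkolias and C.~Efthymiopoulos. A deep dive into the $2g+h$ resonance:
separatrices, manifolds and phase space structure of navigation satellites.
\emph{Celestial Mech. Dynam. Astronom.} 134, 2022.

\bibitem{FGKR} J.~F\'ejoz, M.~Guardia, V.~Kaloshin and P.~Rold\'an. Kirkwood gaps and diffusion along mean motion
resonances in the restricted planar three-body problem. \emph{J. Eur. Math. Soc.} 18, 2016.

\bibitem{GT} V.~Gelfreich and D.~Turaev. Unbounded energy growth in Hamiltonian systems with a slowly varying
parameter. \emph{Comm. Math. Phys.} 283, 2008.

\bibitem{GLS} M.~Gidea, R.~de la Llave and T.~M-Seara. A general mechanism of diffusion in Hamiltonian systems:
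qualitative results. \emph{Comm. Pure Appl. Math.} 73, 2020.

\bibitem{GKMR} M.~Guardia, V.~Kaloshin, P.~Mart\'in and P.~Rold\'an. Stochastic behavior along mean motion resonances
in the restricted planar 3-body problem. arXiv:2603.19894, 2026.

\bibitem{Moeckel} R.~Moeckel. Generic drift on Cantor sets of annuli. In \emph{Celestial Mechanics},
Contemp. Math. 292, Amer. Math. Soc., 2002.

\bibitem{PdM} J.~Palis and W.~de Melo. \emph{Geometric Theory of Dynamical Systems}. Springer, 1982.

\bibitem{Piftankin} G.~N. Piftankin. Diffusion speed in the Mather problem. \emph{Nonlinearity} 19, 2006.

\end{thebibliography}}

\end{document}
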